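\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*, itemsep=5pt, label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\pmod}[1]{\,(\operatorname{mod} #1)}

\begin{document}

\title[Totients near primes: a short proof]{A short proof of the Garcia--Luca theorem on totients near primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Luca showed that each of the inequalities $\phi(p-\ell)>\phi(p+\ell)$ and
$\phi(p-\ell)<\phi(p+\ell)$ holds for half of the primes $p$. We give a short proof,
for all $\ell\geq 1$ at once, that needs neither a sieve nor a limiting distribution.
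\end{abstract}

\maketitle

\section{Introduction}

The letters $p,q,r$ are reserved for primes, and $\phi$ is Euler's function.
Garcia, Kahoro, and Luca observed numerically that $\phi(p-1)<\phi(p+1)$ for only about $2\%$
of twin prime pairs $p,p+2$ \cite{GKL}. Garcia and Luca proved that there is no such bias
when $p$ runs over all primes, and that the same is true for every shift \cite[Thm.~1.1]{GL}.
With $\pi(x)$ the prime counting function, their result reads as follows.

\begin{theorem}[Garcia--Luca]\label{Theorem:Main}
For each fixed integer $\ell\geq 1$, as $x\to\infty$,
\begin{enumerate}
\item $\#\{\ell<p\leq x \,:\, \phi(p-\ell)>\phi(p+\ell)\}\,\sim\,\frac12\pi(x)$,
\item $\#\{\ell<p\leq x \,:\, \phi(p-\ell)<\phi(p+\ell)\}\,\sim\,\frac12\pi(x)$,
\item $\#\{\ell<p\leq x \,:\, \phi(p-\ell)=\phi(p+\ell)\}\,=\,o(\pi(x))$.
\end{enumerate}
\end{theorem}

The original proof combines the Siegel--Walfisz theorem with Brun's sieve, a
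Tur\'an--Kubilius inequality for shifted primes, Sperner's theorem, and the work of
Graham, Holt, and Pomerance on $\phi(n)=\phi(n+k)$.
Later work goes through limiting distributions, in the tradition of
Schoenberg \cite{Schoenberg} and K\'atai \cite{Katai}.
De Koninck and K\'atai \cite{DK} gave a second proof from classical results of probabilistic and
analytic number theory, and studied the distribution of $f(p+\ell)-f(p-\ell)$ for
additive $f$.\footnote{This description follows their abstract and the account in
\cite[\S1]{Garcia}, according to which their proof treats $\ell=1$.}
Garcia \cite{Garcia} recently determined the corresponding densities for prime pairs, under
the Bateman--Horn conjecture, by a method that can be adapted to Theorem \ref{Theorem:Main}.
He constructs an infinite random series, shows that its law has no atoms, and transfers
this law to the primes, using a sieve to control the large prime factors.

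Our proof uses only the Siegel--Walfisz theorem and finite counting.
The point is that the small prime factors of $p\pm\ell$ usually separate
$\log\phi(p-\ell)$ from $\log\phi(p+\ell)$ by a margin that does not shrink as the cutoff
$y$ between small and large primes grows. If $y$ is a large multiple of $\log\log x$, then
the large primes can overturn this margin only if $p-\ell$ or $p+\ell$ has more than
$3\log\log x$ prime factors. There are only $o(\pi(x))$ such \emph{integers} up to $2x$.
Thus the large prime factors are handled without using the primality of $p$,
and no sieve is required. No limit law has to be constructed,
and neither part (c) nor the case $\ell\geq2$ needs its own argument.

The individual ingredients are known; the saving comes from how they are combined.
Truncating at $\log\log x$, applying Siegel--Walfisz, and exchanging the small prime factors of
$p-\ell$ and $p+\ell$ all occur in \cite{GL}.
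The main step of Lemma \ref{Lemma:Small} is a finite form of the argument in
\cite[Lem.~3.2]{Garcia}. The divisor bound in Lemma \ref{Lemma:Large} is standard.
We do not revisit the sharper estimate for (c) in \cite[Thm.~3.1]{GL}.

Section \ref{Section:Proof} contains the complete proof.
Section \ref{Section:Fixed}, which is optional, shows that for the price of a few more lines
the prime number theorem for a fixed modulus can replace Siegel--Walfisz, still without a sieve.

\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Proof}

\subsection{Preliminaries}
Write $M_y=\prod_{q\leq y}q$, and let $\pi(x;m,a)$ count the primes $p\leq x$ with $p\equiv a\pmod m$.
We use the elementary facts that $\sum_q 1/q=\infty$ and $M_y\leq 4^y$ \cite[Thms.~19, 415]{HW}.
We also use the Siegel--Walfisz theorem \cite[Cor.~11.21]{MV} in the following form:
for each fixed $A>0$, as $x\to\infty$,
\begin{equation}\label{eq:SW}
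\pi(x;m,a)\sim\frac{\pi(x)}{\phi(m)}\sim\frac{x}{\phi(m)\log x}
\end{equation}
uniformly for $m\leq(\log x)^A$ and $\gcd(a,m)=1$.

For an integer $n$, put
\begin{equation*}
w_q=\log\frac{q}{q-1},\qquad
e_q(n)=\mathbf{1}_{q\mid n+\ell}-\mathbf{1}_{q\mid n-\ell},\qquad
S_y(n)=\sum_{q\leq y}e_q(n)w_q .
\end{equation*}
Then $S_y(n)$ depends only on $n$ modulo $M_y$, and $S_y(-n)=-S_y(n)$.
Since $\log\phi(m)=\log m-\sum_{q\mid m}w_q$, for $n>\ell$ we have
\begin{equation}\label{eq:Split}
\log\frac{\phi(n-\ell)}{\phi(n+\ell)}=S_y(n)+T_y(n)-\log\frac{n+\ell}{n-\ell},
\qquad\text{where}\quad T_y(n)=\sum_{q>y}e_q(n)w_q .
\end{equation}

\subsection{Small prime factors}
It is essential that the margin $\delta$ in the next lemma is independent of $y$.

\begin{lemma}\label{Lemma:Small}
For each $\epsilon>0$ there are $\delta>0$ and $z\geq2$ such that, for all $y\geq z$, each of the inequalities
$S_y(a)\geq2\delta$ and $S_y(a)\leq-2\delta$ holds for at least
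$(\frac12-\epsilon)\phi(M_y)$ reduced residue classes $a$ modulo $M_y$.
\end{lemma}

\begin{proof}
Choose $z\geq 2$ with $\prod_{q\leq z,\,q\nmid2\ell}(1-1/q)<\epsilon$.
The finitely many sums $\sum_{q\leq z}c_qw_q$ with $c_q\in\{-1,0,1\}$ are distinct.
Otherwise $\prod_{q\leq z}(q/(q-1))^{d_q}=1$ for some integers $d_q$, not all zero,
and the largest $q$ with $d_q\neq0$ cannot cancel from this product.
Choose $\delta>0$ so that any two of the sums differ by at least $4\delta$.

Let $a$ be a uniformly random reduced class modulo $M_y$. By the Chinese Remainder Theorem,
its residues modulo the primes $q\leq y$ are independent and uniform on the nonzero classes.
Fix the residues for $z<q\leq y$. By the choice of $\delta$, at most one value of the vector
$(e_q(a))_{q\leq z}$ then gives $|S_y(a)|<2\delta$.
If $q\nmid2\ell$, then $e_q(-\ell)=1$ and $e_q(\ell)=-1$, so $e_q(a)$ takes any prescribed value with
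probability at most $1-1/(q-1)<1-1/q$. By the choice of $z$, the probability that
$|S_y(a)|<2\delta$ is therefore less than $\epsilon$, whichever residues were fixed.
Finally, $a\mapsto-a$ exchanges the classes with $S_y(a)\geq2\delta$ and those with $S_y(a)\leq-2\delta$.
\end{proof}

\subsection{Large prime factors}
Here we can afford to count all integers $n$, prime or not.

\begin{lemma}\label{Lemma:Large}
Fix $\delta>0$ and let $y=\lceil3\delta^{-1}\log\log x\rceil$. Then $|T_y(n)|\leq\delta$
for all but $o(\pi(x))$ integers $n\in(\ell,x]$.
\end{lemma}

\begin{proof}
An integer $m$ with $\omega(m)$ distinct prime factors has at least $2^{\omega(m)}$ divisors, so
\begin{equation*}
\sum_{m\leq2x}2^{\omega(m)}\leq\sum_{d\leq2x}\frac{2x}{d}\ll x\log x .
\end{equation*}
Hence the number of $m\leq2x$ with $\omega(m)>3\log\log x$ is $\ll x(\log x)^{1-\log8}$,
which is $o(\pi(x))$ because $\log8>2$.
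So for all but $o(\pi(x))$ of our $n$, the sum $T_y(n)$ has at most $3\log\log x\leq\delta y$
terms of each sign. Each term has absolute value $w_q\leq1/(q-1)\leq1/y$.
\end{proof}

\subsection{Conclusion}\label{Section:Conclusion}
Fix $\epsilon>0$. Take $\delta$ and $z$ from Lemma \ref{Lemma:Small} and $y$ from Lemma \ref{Lemma:Large}.
For large $x$ we have $y\geq z$ and $M_y\leq4^y\leq(\log x)^{5/\delta}$.
By \eqref{eq:SW} and Lemma \ref{Lemma:Small}, each of the inequalities
\begin{equation*}
S_y(p)\geq2\delta\qquad\text{and}\qquad S_y(p)\leq-2\delta
\end{equation*}
holds for at least $(\frac12-\epsilon+o(1))\pi(x)$ primes $p\in(\ell,x]$.
Discard the $o(\pi(x))$ primes with $|T_y(p)|>\delta$ and the finitely many with
$\log\frac{p+\ell}{p-\ell}\geq\delta$. For those that remain, \eqref{eq:Split} shows that the first
inequality forces $\phi(p-\ell)>\phi(p+\ell)$ and the second forces $\phi(p-\ell)<\phi(p+\ell)$.

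Since $\epsilon$ is arbitrary, the sets in (a) and (b) each have at least $(\frac12+o(1))\pi(x)$ elements.
The sets in (a), (b), and (c) are disjoint and together have at most $\pi(x)$ elements,
so all three assertions follow. \qed

\section{A variant with a fixed modulus}\label{Section:Fixed}

We now deduce Theorem \ref{Theorem:Main} assuming \eqref{eq:SW} only for each fixed $m$.
To keep $y$ fixed, we replace Lemma \ref{Lemma:Large} by an average over $p$, as in \cite[\S2.5]{GL}.
The sieve bound used there is stronger than necessary. The following Chebyshev-type estimate,
proved with a device of Erd\H{o}s \cite{Erdos}, is enough.

\begin{lemma}\label{Lemma:Chebyshev}
Uniformly for primes $q\leq\sqrt x$ and integers $a$, we have $\pi(x;q,a)\ll\pi(x)(\log q)/q$.
\end{lemma}

\begin{proof}
Assume that $1\leq a\leq q$. Let $N=\lceil x/q\rceil$, so that $\sqrt x\leq N\leq 2x/q$, and put
\begin{equation*}
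B=\frac{q^N}{N!}\prod_{j=0}^{N-1}(a+jq)\leq q^{2N}.
\end{equation*}
If $r\neq q$, then $r^k$ divides at least $\lfloor N/r^k\rfloor$ of the factors $a+jq$.
Also, the exponent of $q$ in $N!$ is less than $N$. Legendre's formula for $N!$ thus shows that $B$ is an integer.
Every prime $p\equiv a\pmod q$ in $(N,x]$ divides $B$, so
\begin{equation*}
\pi(x;q,a)\leq\pi(N)+\frac{\log B}{\log N}\ll\frac{N\log q}{\log N}\ll\pi(x)\frac{\log q}{q}.\qedhere
\end{equation*}
\end{proof}

Apply Lemma \ref{Lemma:Chebyshev} with $a=\pm\ell$ when $q\leq\sqrt x$.
When $q>\sqrt x$, use the fact that $q$ has at most $2x/q$ positive multiples up to $2x$.
Since $w_q\leq2/q$, we obtain
\begin{equation*}
\sum_{\ell<p\leq x}|T_y(p)|
\,\ll\,\pi(x)\sum_{q>y}\frac{\log q}{q^2}+x\sum_{q>\sqrt x}\frac1{q^2}
\,\ll\,\pi(x)\frac{\log y}{y}+\sqrt x
\end{equation*}
for $y\geq2$, with absolute implied constants.
Given $\epsilon$, take $\delta$ and $z$ from Lemma \ref{Lemma:Small}.
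We can then fix $y\geq z$ so that, for large $x$, at most $\epsilon\pi(x)$ primes
$p\in(\ell,x]$ have $|T_y(p)|>\delta$.
Discard these primes in Subsection \ref{Section:Conclusion}, where the modulus $M_y$ is now fixed.
That argument gives at least $(\frac12-2\epsilon+o(1))\pi(x)$ primes in each of (a) and (b),
and Theorem \ref{Theorem:Main} follows as before.

\end{document}
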